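\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Subobj}{Subobj}
\DeclareMathOperator{\lev}{lev}
\newcommand{\li}{\varinjlim}
\newcommand{\la}{\longrightarrow}
\newcommand{\G}{\mathcal{G}}
\newcommand{\clL}{\mathcal{L}}
\newcommand{\clS}{\mathcal{S}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Stovicek}{\v{S}\v{t}ov\'\i\v{c}ek}

\title{A short proof of the Hill lemma in Grothendieck categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18E10 (primary), 16D70, 18C35 (secondary)}
\keywords{Grothendieck categories, filtrations, presentable objects,
Generalized Hill Lemma}

\begin{document}

\begin{abstract}
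The Generalized Hill Lemma enlarges a filtration with $<\kappa$-presentable
factors to a complete lattice of filtered subobjects. We give a short proof of
\Stovicek's version for Grothendieck categories. It rests on the observation
that each step of the filtration splits modulo a subobject built from fewer
than $\kappa$ earlier steps. The proof does not need the usual assumption that
the category is locally $<\kappa$-presentable.
\end{abstract}

\maketitle

% ------------------------------------------------------------------------------
\section*{Introduction}

This note concerns the Generalized Hill Lemma, which allows one to handle a
transfinite extension of small objects almost as if it were their direct sum.
The method goes back to Hill's work on abelian groups~\cite{Hill}. It was
developed for modules by Fuchs and Lee~\cite{FL} and by \Stovicek{} and
Trlifaj~\cite{StT}; see also~\cite[Theorem 7.10]{GT}. The version for
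Grothendieck categories is due to \Stovicek~\cite[Theorem 2.1]{St}, and his
results on Kaplansky classes and on deconstructible classes of complexes are
built on it. We prove this version in full, with one hypothesis removed, as
Theorem~\ref{thm:hill}.

\smallskip

Let $(X_\alpha \mid \alpha\le\sigma)$ be a filtration with
$<\kappa$-presentable factors. The proofs in~\cite{GT,St,StT} begin by choosing
$<\kappa$-generated subobjects $A_\alpha$ with
$X_\alpha+A_\alpha=X_{\alpha+1}$. They put $\ell(S)=\sum_{\alpha\in S}A_\alpha$
and call $S\subseteq\sigma$ closed if
$X_\alpha\cap A_\alpha\subseteq\ell(S\cap\alpha)$ for all $\alpha\in S$. One
then has to show that intersections of closed sets are closed, which
in~\cite{St} comes after two transfinite inductions. One also has to produce
enough small closed sets, which takes a bound on the size of
$X_\alpha\cap A_\alpha$ and a third induction.

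We make two changes. First, we obtain $A_\alpha$ by splitting an extension, so
that
\[ X_\alpha\cap A_\alpha=\ell(D_\alpha) \]
for a closed set $D_\alpha\subseteq\alpha$ of cardinality $<\kappa$. Here $S$ is
called closed simply if it contains $D_\alpha$ whenever it contains $\alpha$.
Intersections of closed sets are now trivially closed, and the small closed sets
$D_\alpha\cup\{\alpha\}$ come with the construction. We never estimate the size
of $A_\alpha$ or of a kernel, and so we need no $<\kappa$-presentable
generators. Second, we filter $\ell(T)/\ell(S)$ by the quotients
$\ell(T\cap\alpha)/\ell(S\cap\alpha)$. The splitting shows directly that this is
a filtration, and the preparatory result~\cite[Lemma 2.3]{St} becomes the
special case $T=\sigma$.

\smallskip

Several ingredients are borrowed. Summing over closed sets of ordinals is Hill's
idea, and the last step of our proof is a direct form of the argument
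for~\cite[Lemma 2.4]{St}. Lemma~\ref{lem:split} is a familiar argument about
finitely presented modules. Building a $\kappa$-directed system along with the
recursion is a device from the theory of good colimits of
Lurie~\cite[\S A.1.5]{Lu} and of Makkai, Rosick\'y and
Vok\v{r}\'\i{}nek~\cite[Theorem 4.11]{MRV}. There it is used to factor an
attaching map with presentable domain, while we use it to split off a
presentable cokernel.

% ------------------------------------------------------------------------------
\section{Preliminaries}
\label{sec:prelim}

Throughout, $\G$ is a Grothendieck category and $\kappa$ is an infinite regular
cardinal. An ordinal is identified with the set of smaller ordinals. A set is
\emph{small} if it has cardinality $<\kappa$, and a poset is
\emph{$\kappa$-directed} if all its small subsets have upper bounds. An object
$F$ is \emph{$<\kappa$-presentable} if $\Hom_\G(F,-)$ commutes with direct
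limits over $\kappa$-directed posets. It is \emph{$<\kappa$-generated} if this
holds for $\kappa$-directed systems of monomorphisms.

We use the standard facts on subobjects
from~\cite[Propositions IV.5.3 and V.1.1]{Ste}. The lattice $\Subobj(X)$ is
complete and modular. The union of a directed family of subobjects $U_i$ is its
direct limit, and $Y\cap\bigcup U_i=\bigcup(Y\cap U_i)$ for every subobject $Y$.

A direct system $(M_\alpha\mid\alpha\le\sigma)$ is \emph{continuous} if
$M_\mu=\li_{\alpha<\mu}M_\alpha$ for all limit ordinals $\mu\le\sigma$. It is a
\emph{filtration} of $M_\sigma$ if moreover $M_0=0$ and all its morphisms are
monomorphisms. It suffices to check the last condition for the morphisms
$M_\alpha\to M_{\alpha+1}$. This follows by induction, since for a limit ordinal
$\mu$ the morphism $M_\alpha\to M_\mu$ is the direct limit of the
$M_\alpha\to M_\gamma$ with $\alpha\le\gamma<\mu$, and direct limits are exact.
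We speak of an \emph{$\clS$-filtration} if each factor $M_{\alpha+1}/M_\alpha$
is isomorphic to an object of the class $\clS$.

Presentability enters the construction through the following lemma.

\begin{lem} \label{lem:split}
Let $U\subseteq V$ be such that $V/U$ is $<\kappa$-presentable, and let $U$ be
the union of a $\kappa$-directed family of subobjects $U_i$. Then there are an
index $i$ and a subobject $A\subseteq V$ with $U+A=V$ and $U\cap A=U_i$.
\end{lem}

\begin{proof}
The identity of $V/U=\li V/U_i$ factors through some $V/U_i$. Thus the sequence
$0\to U/U_i\to V/U_i\to V/U\to 0$ splits. Take for $A/U_i$ a complement of
$U/U_i$.
\end{proof}

% ------------------------------------------------------------------------------
\section{The Hill lemma}
\label{sec:hill}

The following is~\cite[Theorem 2.1]{St}, except that $\G$ is not required to be
locally $<\kappa$-presentable.

\begin{thm}[Generalized Hill Lemma] \label{thm:hill}
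Let $\clS$ be a set of $<\kappa$-presentable objects of a Grothendieck category
$\G$, and let $(X_\alpha\mid\alpha\le\sigma)$ be an $\clS$-filtration of an
object $X$. There exist a complete sublattice $\clL$ of
$(\Pow(\sigma),\cup,\cap)$ and a map $\ell\colon\clL\to\Subobj(X)$ with the
following properties.
\begin{enumerate}
\item[(H1)] Every ordinal $\alpha\le\sigma$ lies in $\clL$, and
$\ell(\alpha)=X_\alpha$.

\item[(H2)] The map $\ell$ is a complete lattice homomorphism:
$\ell(\bigcup S_i)=\sum\ell(S_i)$ and $\ell(\bigcap S_i)=\bigcap\ell(S_i)$ for
every family $(S_i\mid i\in I)$ in $\clL$.

\item[(H3)] For $S\subseteq T$ in $\clL$, there are an $\clS$-filtration
$(N_\beta\mid\beta\le\tau)$ of $\ell(T)/\ell(S)$ and a bijection
$b\colon T\setminus S\to\tau$ with
$N_{b(\alpha)+1}/N_{b(\alpha)}\cong X_{\alpha+1}/X_\alpha$ for all
$\alpha\in T\setminus S$.

\item[(H4)] Every $<\kappa$-generated subobject of $X$ is contained in $\ell(S)$
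for some $S\in\clL$ of cardinality $<\kappa$. For $S$ of such cardinality,
$\ell(S)$ is $<\kappa$-presentable.
\end{enumerate}
\end{thm}

\begin{rem}
The statement itself suggests what to construct. Suppose that it holds, and let
$S_\alpha$ be the least member of $\clL$ having $\alpha$ as an element. Put
$A_\alpha=\ell(S_\alpha)$ and $D_\alpha=S_\alpha\cap\alpha$. Then (H1) and (H2)
force the two equations~\eqref{eq:split} below. The proof solves these equations
one $\alpha$ at a time.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:hill}]
\emph{The construction and} (H1).
We choose subobjects $A_\alpha\subseteq X$ and sets $D_\alpha\subseteq\alpha$ by
recursion on $\alpha<\sigma$. If $S$ is a set of ordinals for which the choice
has been made, we put
\[ \ell(S)=\sum_{\gamma\in S}A_\gamma, \]
and we call $S$ \emph{closed} if $D_\gamma\subseteq S$ for all $\gamma\in S$.
Ordinals are closed, unions and intersections of closed sets are closed, and
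$\ell$ takes unions to sums. We require that $D_\alpha$ be small and closed, and
that
\begin{equation} \label{eq:split}
X_\alpha+A_\alpha=X_{\alpha+1}
\qquad\text{and}\qquad
X_\alpha\cap A_\alpha=\ell(D_\alpha).
\end{equation}

Let $\alpha\le\sigma$, and suppose that this has been arranged for all
$\gamma<\alpha$. The first equation and the continuity of the filtration give
$\ell(\alpha)=X_\alpha$. The small closed subsets of $\alpha$ form a
$\kappa$-directed poset, as $\kappa$ is regular. They cover $\alpha$, as
$D_\gamma\cup\{\gamma\}$ is one of them for each $\gamma<\alpha$. Hence we have
a $\kappa$-directed union
\begin{equation} \label{eq:union}
X_\alpha=\bigcup\{\ell(D)\mid D\subseteq\alpha\text{ small and closed}\}.
\end{equation}
If $\alpha<\sigma$, Lemma~\ref{lem:split} applied to
$X_\alpha\subseteq X_{\alpha+1}$ now supplies $D_\alpha$ and $A_\alpha$. This
completes the recursion. We let $\clL$ be the lattice of closed subsets of
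$\sigma$, so (H1) holds.

\smallskip
\emph{Proof of} (H3).
Let $S\subseteq T$ be closed. For $\alpha\le\sigma$ put
\[
U_\alpha=\ell(S\cap\alpha), \qquad
V_\alpha=\ell(T\cap\alpha), \qquad
M_\alpha=V_\alpha/U_\alpha.
\]
The chains $(U_\alpha)$ and $(V_\alpha)$ are continuous, since $\ell$ takes
unions to sums. As cokernels commute with direct limits, $(M_\alpha)$ is a
continuous direct system from $M_0=0$ to $M_\sigma=\ell(T)/\ell(S)$.

Fix $\alpha<\sigma$, and write $K=\ell(D_\alpha)$ and $F=A_\alpha/K$.
By~\eqref{eq:split}, we have $F\cong X_{\alpha+1}/X_\alpha$ and
\[
(W+A_\alpha)/K=W/K\oplus F
\qquad\text{whenever } K\subseteq W\subseteq X_\alpha.
\]
Since $S$ and $T$ are closed, this gives $U_{\alpha+1}/K=U_\alpha/K\oplus F$ if
$\alpha\in S$, and $V_{\alpha+1}/K=V_\alpha/K\oplus F$ if $\alpha\in T$. So
there are three possibilities for $M_\alpha\to M_{\alpha+1}$.
\begin{itemize}
\item If $\alpha\notin T$, neither $U_\alpha$ nor $V_\alpha$ changes, and it is
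the identity.
\item If $\alpha\in S$, both gain the same summand $F$ modulo $K$, and it is an
isomorphism.
\item If $\alpha\in T\setminus S$, only $V_\alpha$ changes, and it is a
monomorphism with cokernel $F$.
\end{itemize}
Thus $(M_\alpha)$ is a filtration, and we obtain (H3) by omitting the steps with
$\alpha\notin T\setminus S$. Explicitly, $b$ is the order isomorphism from
$T\setminus S$ onto an ordinal $\tau$, and $N_{b(\alpha)}=M_\alpha$,
$N_\tau=M_\sigma$.

\smallskip
\emph{Proof of} (H4).
The inclusion of a $<\kappa$-generated subobject of $X$ factors through a member
of the union~\eqref{eq:union} for $\alpha=\sigma$. If $S\in\clL$ is small, then
by (H3) the object $\ell(S)$ has an $\clS$-filtration of length $<\kappa$, and
such objects are $<\kappa$-presentable (Lemma~\ref{lem:short}).

\smallskip
\emph{Proof of} (H2).
Only intersections remain. For $T=\sigma$, the monomorphism
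$M_\alpha\to M_\sigma$ found above is
$X_\alpha/\ell(S\cap\alpha)\to X/\ell(S)$. Therefore
\begin{equation} \label{eq:trace}
\ell(S)\cap X_\alpha=\ell(S\cap\alpha)
\qquad\text{for all } S\in\clL \text{ and } \alpha\le\sigma.
\end{equation}
Given closed sets $S_i$, let $S=\bigcap S_i$ and $Y=\bigcap\ell(S_i)$. Clearly
$\ell(S)\subseteq Y$. We show by induction on $\alpha\le\sigma$ that
$Y\cap X_\alpha\subseteq\ell(S)$. This holds for $\alpha=0$ and passes to
directed unions, so assume it for some $\alpha<\sigma$. If $\alpha\in S$, then
$A_\alpha\subseteq\ell(S)\subseteq Y$, and the modular law gives
\[ Y\cap X_{\alpha+1}=(Y\cap X_\alpha)+A_\alpha\subseteq\ell(S). \]
Otherwise $\alpha\notin S_i$ for some $i$, and~\eqref{eq:trace} gives
\[ Y\cap X_{\alpha+1}\subseteq\ell\big(S_i\cap(\alpha+1)\big)\subseteq X_\alpha, \]
so $Y\cap X_{\alpha+1}=Y\cap X_\alpha\subseteq\ell(S)$. For $\alpha=\sigma$ we
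get $Y=\ell(S)$.
\end{proof}

% ------------------------------------------------------------------------------
\section{Shortening a filtration}
\label{sec:length}

The sets $D_\alpha$ also give quick access to~\cite[Theorem 3.1]{St}, which
extends a theorem of Enochs~\cite{En}. We use the level function
from~\cite{St}. Once more, $\G$ need not be locally $<\kappa$-presentable.

\begin{thm} \label{thm:length}
Let $\clS$ be a class of $<\kappa$-presentable objects of $\G$. Every object $X$
with an $\clS$-filtration has a filtration $(X'_\beta\mid\beta\le\kappa)$ whose
factors are coproducts of objects of $\clS$.
\end{thm}

\begin{proof}
Apply the construction of \S\ref{sec:hill} to an $\clS$-filtration
$(X_\alpha\mid\alpha\le\sigma)$ of $X$. Define recursively
$\lev(\alpha)=\sup\{\lev(\gamma)+1\mid\gamma\in D_\alpha\}$. This ordinal is
less than $\kappa$, because $D_\alpha$ is small and $\kappa$ is regular. The
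sets $T_\beta=\{\alpha<\sigma\mid\lev(\alpha)<\beta\}$, for $\beta\le\kappa$,
form a continuous chain of closed sets from $\emptyset$ to $\sigma$. So
$X'_\beta=\ell(T_\beta)$ defines a filtration of $X$.

If $\lev(\alpha)=\beta$, then $D_\alpha\subseteq T_\beta$, so
$T_\beta\cup\{\alpha\}$ is closed. By (H2), the corresponding subobjects
$\ell(T_\beta\cup\{\alpha\})/X'_\beta$ have sum $X'_{\beta+1}/X'_\beta$, and
each meets the sum of the others in zero. The sum is therefore direct. By (H3),
the summand indexed by $\alpha$ is isomorphic to $X_{\alpha+1}/X_\alpha$.
\end{proof}

% ------------------------------------------------------------------------------
\appendix
\section{Extensions of presentable objects}

The following known fact was used only for the second sentence of (H4). For
locally $<\kappa$-presentable $\G$ it is~\cite[Corollary A.5]{St}. For closure
under extensions without that hypothesis, see~\cite[Proposition 1.9]{DP}, where
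it is attributed to Efimov. We include a proof for completeness.

\begin{lem} \label{lem:short}
If $(N_\beta\mid\beta\le\tau)$ is a filtration in $\G$ with
$<\kappa$-presentable factors and $\tau<\kappa$, then $N_\tau$ is
$<\kappa$-presentable.
\end{lem}

\begin{proof}
We use induction on $\tau$. The colimit of a diagram of $<\kappa$-presentable
objects with fewer than $\kappa$ morphisms is
$<\kappa$-presentable~\cite[Proposition 1.16]{AR}. So it suffices to treat an
extension $0\to P\to Q\to F\to 0$ in which $P$ and $F$ are
$<\kappa$-presentable.

Let $C=\li C_i$ over a $\kappa$-directed poset. Compare the direct limit of the
exact sequences
\[
0\la\Hom_\G(F,C_i)\la\Hom_\G(Q,C_i)\la\Hom_\G(P,C_i)\la\Ext^1_\G(F,C_i)
\]
with the corresponding sequence for $C$. By the five lemma, it is enough to show
that $\li\Ext^1_\G(F,C_i)\to\Ext^1_\G(F,C)$ is injective. Suppose that
$0\to C_i\to E_i\to F\to 0$ splits after pushout along $C_i\to C$. That pushout
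is the direct limit of the pushouts $E_j$ along $C_i\to C_j$, $j\ge i$. A
section $F\to\li E_j$ factors through some $E_j$, so the class of the extension
vanishes already in $\Ext^1_\G(F,C_j)$.
\end{proof}

% ------------------------------------------------------------------------------
\end{document}
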